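\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\qq}{{\mathbb Q}}
\newcommand{\zz}{{\mathbb Z}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}


\begin{document}

\title[Discriminants of quasi-Hermite polynomials]
{Discriminants of quasi-Hermite polynomials, with a short proof of the Sawa--Uchida nonexistence theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawa and Uchida showed that, for $n\equiv 3,4,5,6,7\pmod 8$, the discriminant of the quasi-Hermite polynomial $H_n+cH_{n-1}$ is never a $2$-adic square. We give a short, self-contained proof. Their thirteen cases are replaced by one alternative, namely whether or not $c$ and $2n/c$ are both even. We recover their results on Hausdorff-type equations and on the associated hyperelliptic curves. The same argument determines the $2$-adic square class of the discriminant for all $n$ and $c$.
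\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The discriminants of the classical orthogonal polynomials are given by product formulas that go back to Stieltjes and Hilbert; see Szeg\H{o}~\cite[\S~6.71]{Sze}. For a quasi-orthogonal polynomial $\Phi_n+c\Phi_{n-1}$ the product acquires an extra factor depending on $c$, and it is no longer evident when the discriminant is a square.

Dilcher and Stolarsky~\cite{DS05} found this factor for the Chebyshev polynomials of the second kind. Gishe and Ismail~\cite{GI08} treated related resultants by the method of Schur~\cite{Sch31}. Sawa and Uchida~\cite{SU} extended these formulas to all classical families. For later work on such formulas, see Matsumura~\cite{M23} and Ismail, Jang, Kim and Stanton~\cite{IJKS}.

The main arithmetic theorem of Sawa and Uchida~\cite[Theorem~5.6]{SU} concerns the quasi-Hermite polynomial $H_{n;c}=H_n+cH_{n-1}$. It states that, when $n\equiv 3,4,5,6,7\pmod 8$, no $c\in\qq_2$ makes $\disc(H_{n;c})$ a square in $\qq_2$. From it they deduce that certain Diophantine equations, which come from Hausdorff's work~\cite{Hau09} on Waring's problem, have no rational solution. They returned to these equations in~\cite{SU20}, using Christoffel--Darboux kernels. For the theorem on discriminants, however, the only proof we know of is the original one. It expands the discriminant as a difference of two sums and estimates the summands in thirteen cases, according to $n$ modulo $8$ and the valuation of $c$.

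Our purpose is to prove this theorem more simply. We keep the starting point of~\cite{SU}: the compact formula for the discriminant, which we reprove, the closed form of $H_n$, and the criterion for $2$-adic squares. Two observations then remove most of the work. First, the compact formula involves Hermite polynomials at the point $(c+d)/2$, where $cd=2n$, and the useful distinction is whether $c$ and $d$ both lie in $2\zz_2$. If they do, these polynomials should be read from the lowest term upward, and otherwise from the highest term downward. Second, in the latter situation the two highest terms may nearly cancel, and one use of the three-term relation removes this cancellation. A computation modulo $4$ then covers all residues of $n$ together.

Section~\ref{sec:pre} fixes notation and evaluates one resultant. Section~\ref{sec:formula} derives the two forms of the discriminant that we need. Section~\ref{sec:applications} proves the theorem and its consequences. Section~\ref{sec:conclusion} contains two supplements on which the proof does not depend. No result of~\cite{SU} is assumed, and we cite that paper by the numbering of its arXiv version.

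\section{Preliminary} \label{sec:pre}

We work with the monic polynomials $P_k(x)=H_k(x/2)$, whose standard properties are listed in Appendix~\ref{appendix}. For $m\ge1$ put
\[
	\Delta_m=\prod_{k=1}^m 2^{k-1}k^k .
\]

\subsection{Resultants and Schur's method}

Let $f=l\prod_{i=1}^n(x-y_i)$ and $g=l'\prod_{j=1}^{n-1}(x-z_j)$. Since $n(n-1)$ is even,
\begin{equation}\label{eq:res}
	\Res(f,g)=l^{n-1}\prod_{i} g(y_i)=(l')^{n}\prod_{j} f(z_j).
\end{equation}
The discriminant of $f$ is
\begin{equation}\label{eq:disc}
	\disc(f)=l^{2n-2}\prod_{i<j}(y_i-y_j)^2=(-1)^{n(n-1)/2}\,l^{n-2}\prod_i f'(y_i).
\end{equation}
By \eqref{eq:rec}, $P_{k+1}$ agrees with $-2kP_{k-1}$ at the zeros of $P_k$. Hence $\Res(P_{k+1},P_k)=(-2k)^k\Res(P_k,P_{k-1})$, and we obtain Schur's evaluation
\begin{equation}\label{eq:schur}
	\Res(P_n,P_{n-1})=\prod_{k=1}^{n-1}(-2k)^k=(-1)^{n(n-1)/2}\,2^{n-1}\Delta_{n-1}.
\end{equation}

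\subsection{Squares in $\qq_2$}

Let $v$ be the valuation of $\qq_2$ with $v(2)=1$. Congruences are taken in $\zz_2$. We write $a\sim b$ if $a,b\in\qq_2^\times$ and $a/b$ is a square. For a unit $w\in\zz_2^\times$, the number $2^kw$ is a square if and only if $k$ is even and $w\equiv1\pmod 8$; see~\cite[Chapter~II, Theorem~4]{Serre}. Discarding square factors gives
\begin{equation}\label{eq:Delta}
	\Delta_m\sim 2^{m(m-1)/2}\prod_{k\le m,\ k\text{ odd}}k .
\end{equation}

\begin{lemma}\label{lem:Delta}
If $m\equiv0,1\pmod 8$, then $\Delta_m$ is a square in $\qq_2$. For all other $m$, the number $\Delta_m\varepsilon$ is a nonsquare whenever $\varepsilon\equiv1-m(m-1)t\pmod 4$ for some $t\in\zz_2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:Delta}]
If $m\equiv2,3\pmod4$, then $v(\Delta_m)$ is odd and $\varepsilon$ is a unit. For $m\equiv0,1,4,5\pmod 8$ we have $\varepsilon\equiv1\pmod4$, and \eqref{eq:Delta} gives $\Delta_m\sim1,1,3,15$ respectively, because $1\cdot3\cdot5\cdot7\equiv1\pmod8$.
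\end{proof}

\section{Compact formulas for discriminants of quasi-Hermite polynomials} \label{sec:formula}

Throughout this section $n\ge2$, and the ground field has characteristic zero. We begin with a general identity and then specialize it.

\begin{lemma}\label{lem:product}
Let $\Phi_n$ and $\Phi_{n-1}$ have degrees $n$ and $n-1$, and write $f=\Phi_n+c\Phi_{n-1}=l\prod_{i=1}^n(x-y_i)$. For any constants $\lambda$ and $\xi$,
\[
	\prod_{i=1}^n\lambda(y_i-\xi)\Phi_{n-1}(y_i)=(-\lambda/l)^n f(\xi)\Res(\Phi_n,\Phi_{n-1}).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
We have $l\prod_i(y_i-\xi)=(-1)^nf(\xi)$. Since $f$ and $\Phi_n$ agree at the zeros of $\Phi_{n-1}$, \eqref{eq:res} gives $l^{n-1}\prod_i\Phi_{n-1}(y_i)=\Res(\Phi_n,\Phi_{n-1})$.
\end{proof}

Put $\delta_n(c)=\disc(P_n+cP_{n-1})$. By \eqref{eq:disc},
\begin{equation}\label{eq:scale}
	\disc(H_{n;c})=2^{n(n-1)}\delta_n(c),
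\end{equation}
so the two discriminants differ by a square factor.

\begin{proposition}\label{prop:formula}
We have $\delta_n(0)=\Delta_n$. For $c\ne0$ and $u=c+2n/c$,
\begin{equation}\label{eq:first}
	\delta_n(c)=\tfrac12\Delta_{n-1}\,c^n\bigl(P_n(u)-cP_{n-1}(u)\bigr).
\end{equation}
If also $u\neq0$, then, with $M_k=P_k(u)/u^k$,
\begin{equation}\label{eq:second}
	\delta_n(c)=\Delta_{n-1}(cu)^{n-1}W,\qquad W=nM_n-(n-1)(c/u)^2M_{n-2}.
\end{equation}
The polynomial $\delta_n(c)$ has leading term $\Delta_{n-1}c^{2n-2}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Let $y$ be a zero of $f=P_n+cP_{n-1}$. Since $P_n(y)=-cP_{n-1}(y)$, \eqref{eq:der} gives
\[
	f'(y)=\bigl(n+\tfrac c2(y+c)\bigr)P_{n-1}(y).
\]
For $c=0$, \eqref{eq:disc} and \eqref{eq:schur} yield $\delta_n(0)=n^n2^{n-1}\Delta_{n-1}=\Delta_n$. For $c\ne0$ they yield \eqref{eq:first}, by Lemma~\ref{lem:product} with $\lambda=c/2$ and $\xi=-u$, because $(-1)^nf(-u)=P_n(u)-cP_{n-1}(u)$.

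Next, $uP_{n-1}(u)=P_n(u)+2(n-1)P_{n-2}(u)$ by \eqref{eq:rec}, and $c(u-c)=2n$. Therefore
\[
	\tfrac12cu\bigl(P_n(u)-cP_{n-1}(u)\bigr)=nP_n(u)-(n-1)c^2P_{n-2}(u),
\]
which turns \eqref{eq:first} into \eqref{eq:second}. Finally, $u/c$, $M_k$ and hence $W$ tend to $1$ as $c\to\infty$ through real values. This gives the leading term.
\end{proof}

\begin{remark}
Formula \eqref{eq:first} is \cite[Theorem~4.10]{SU}, and its derivation above is essentially theirs (cf.~also~\cite[\S~4]{M23}). Their general formulas \cite[Theorems~3.1 and~4.1]{SU} rest on Lemma~\ref{lem:product} in the same way. In their notation, each of $\Phi_{n-1}+t\Phi_{n-2}$ and $\rho f'$ agrees at the zeros of $f$ with a linear polynomial times $\Phi_{n-1}$. The simplification offered here lies in \eqref{eq:second} and in the next section.
\end{remark}

\section{Number-theoretic applications} \label{sec:applications}

\subsection{Nonexistence theorem}

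We now prove Theorem~5.6 and Corollary~5.7 of~\cite{SU}.

\begin{theorem}[Sawa--Uchida]\label{thm:main}
Let $n\equiv3,4,5,6,7\pmod 8$ and $c\in\qq_2$. Then $\disc(H_{n;c})$ has no square root in $\qq_2$.
\end{theorem}

\begin{corollary}\label{cor:hausdorff}
For $r\equiv2,3,4,5,6\pmod8$, the Hausdorff-type equations
\begin{equation}\label{eq:hausdorff}
	\sum_{i=1}^{r+1}x_iy_i^k=\frac1{\sqrt\pi}\int_{-\infty}^\infty t^ke^{-t^2}\,dt,\qquad k=0,1,\dots,2r,
\end{equation}
have no solution in rational numbers $x_i,y_i$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:hausdorff}]
Given a solution, put $\omega(t)=\prod_{i=1}^{r+1}(2t-2y_i)$. By \eqref{eq:hausdorff}, $\omega$ is orthogonal, for the weight $e^{-t^2}$, to every polynomial of degree less than $r$. Hence $\omega=H_{r+1;c}$, and the coefficient of $t^r$ shows that $c\in\qq$. Since the zeros of $\omega$ are rational, its discriminant is a square. This contradicts Theorem~\ref{thm:main}.
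\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:scale} it suffices to consider $\delta_n(c)$. The hypothesis says that neither $n-1$ nor $n$ is congruent to $0$ or $1$ modulo $8$. In particular $\delta_n(0)=\Delta_n$ is a nonsquare by Lemma~\ref{lem:Delta}. For $c\ne0$ put $d=2n/c$, so that
\[
	cd=2n,\qquad c+d=u.
\]

\medskip
\noindent
\textbf{The case where $c$ or $d$ lies outside $2\zz_2$.}
Call this number $e$. Then $e^{-1}\in\zz_2$ and $u/e=1+2ne^{-2}$ is a unit, so $u^{-1}\in\zz_2$. Put $t=u^{-2}$ and $\eta=(u/e)^{n-1}$. The binomial theorem and \eqref{eq:closed} give
\[
	\eta\equiv1+2n(n-1)e^{-2}\equiv1,\qquad M_k\equiv1-k(k-1)t\pmod4 .
\]

If $e=c$, then \eqref{eq:second} reads $\delta_n(c)=c^{2n-2}\Delta_{n-1}\,\eta W$. Here $c/u$ is a unit, so $(c/u)^2\equiv1\pmod8$ and
\[
	W\equiv1-(n-1)\bigl(n^2-(n-2)(n-3)\bigr)t\equiv1-(n-1)(n-2)t\pmod4 .
\]
If $e=d$, then \eqref{eq:second} reads $\delta_n(c)=(2n)^{n-1}\Delta_{n-1}\,\eta W=\Delta_n\,\eta W/n$. Here $c/u=2n/(du)\in2n\zz_2$, so
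\[
	W/n\equiv M_n\equiv1-n(n-1)t\pmod 4 .
\]
Lemma~\ref{lem:Delta}, with $m=n-1$ and $m=n$ respectively, shows that $\delta_n(c)$ is a nonsquare.

\medskip
\noindent
\textbf{The case where $c$ and $d$ both lie in $2\zz_2$.}
Let $m$ be the product and $b$ the sum of the $2$-adic integers $c/2$ and $d/2$. Then $n=2m$ and $u=2b$. By \eqref{eq:Delta} and \eqref{eq:zero},
\[
	\tfrac12\Delta_{n-1}c^nP_n(0)\sim(-1)^m\,2^{2m(m-1)}\bigl((n-1)!!\bigr)^2\sim(-1)^m .
\]
Hence \eqref{eq:first} and \eqref{eq:ascending} show that $\delta_n(c)$ is a nonzero square times $(-1)^m(S+cbT)$, where
\[
	S\equiv1-2mb^2+\frac43\binom m2b^4\pmod 8,\qquad T\equiv1\pmod2 .
\]
As $n$ is even, $n\equiv6$ or $4\pmod8$.

If $n\equiv6\pmod8$, then $m$ is odd. So $c/2$ and $d/2$ are odd and $b$ is even. Thus $(-1)^m(S+cbT)\equiv-1\pmod4$, and this is a nonsquare.

If $n\equiv4\pmod8$, then $v(m)=1$. So $c/2$ and $d/2$ have valuations $0$ and $1$ in some order, whence $b$ is odd and $cbT\not\equiv0\pmod 8$. Since $\binom m2$ is odd, $S\equiv1-4+4\equiv1\pmod8$. Thus $(-1)^m(S+cbT)=S+cbT$ is a unit not congruent to $1$ modulo $8$, and this is again a nonsquare.
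\end{proof}

\subsection{Rational points on hyperelliptic curves}

For $r\ge1$, let $C_r$ be the curve $y^2=\disc(H_{r+1;x})$ together with its two points at infinity. The next statement is \cite[Theorem~5.8]{SU}.

\begin{theorem}\label{thm:curve}
The set $C_r(\qq_2)$ is empty exactly when $r\equiv2,3,4,5,6\pmod8$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
By \eqref{eq:scale} and Proposition~\ref{prop:formula}, the points at infinity are $\qq_2$-rational if and only if $\Delta_r$ is a square. By Lemma~\ref{lem:Delta}, this means $r\equiv0,1\pmod8$. For $r\equiv7\pmod8$ there is a point with $x=0$, because $\Delta_{r+1}$ is a square. For the other residues, Theorem~\ref{thm:main} excludes affine points.
\end{proof}

\section{Conclusion and further remarks} \label{sec:conclusion}

The proof of Theorem~\ref{thm:main} compares $\delta_n(c)$ with one of three explicit products, which correspond to $c=\infty$, $c=0$ and $u=0$. If all its congruences are kept modulo $8$, it gives the square class itself, with no restriction on $n$. For fixed $n$ this class depends only on $v(c)$.

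\begin{proposition}\label{prop:class}
For every $n\ge2$ and every $c\in\qq_2$,
\[
	\disc(H_{n;c})\sim
	\begin{cases}
		\Delta_{n-1} & \text{if $v(c)<0$},\\
		(-1)^{(n-1)(n-2)/2}\Delta_{n-1} & \text{if $v(c)=0$},\\
		(-1)^{n/2}(1-n-c^2/2) & \text{if $0<v(c)<v(2n)$},\\
		3^{n(n-1)/2}\Delta_n & \text{if $v(c)=v(2n)$},\\
		\Delta_n & \text{if $v(c)>v(2n)$ or $c=0$}.
	\end{cases}
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
We may assume $c\neq0$. We use the expressions for $\delta_n(c)$ from the proof of Theorem~\ref{thm:main}, which hold for all $n\ge2$.

In the first case of that proof we have, modulo $8$, $W\equiv nM_n-(n-1)M_{n-2}$ if $e=c$, and $W/n\equiv M_n$ if $e=d$. If $v(e)<0$, then $\eta\equiv M_k\equiv1\pmod8$, which gives the first and last lines. If $v(e)=0$, then $\eta\equiv(1+2n)^{n-1}$ and $M_{k+1}\equiv M_k-2kM_{k-1}\pmod8$. The residues modulo $8$ are therefore
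\[
\begin{array}{c|cccc}
	n \bmod 4 & 0&1&2&3\\ \hline
	\eta & 1&1&5&1\\
	M_n & 1&1&7&3\\
	nM_n-(n-1)M_{n-2} & 7&1&5&7
\end{array}
\]
and the second and fourth lines follow.

In the second case, we claim that $S\equiv1\pmod8$ and $bT\equiv-b\pmod4$. This is clear if $b$ is even. If $b$ is odd, then $m$ is even, and \eqref{eq:ascending} gives $S\equiv1+2m(m-2)\equiv1\pmod 8$ and $T\equiv1+2(m-1)\equiv-1\pmod4$. Hence $S+cbT\equiv1-cb=1-n-c^2/2\pmod8$, which is the third line.
\end{proof}

Theorem~\ref{thm:main} is more than the equations \eqref{eq:hausdorff} require, since one irrational zero of $H_{r+1;c}$ is enough for them. A Newton polygon supplies such a zero. This tool has been applied to equations of this type before (cf.~\cite{SU20,M22}), and we claim no priority for the following argument.

Let $k\ge2$, and attach the point $(j,v(a))$ to each term $ax^j$ of $P_k$. By \eqref{eq:closed}, these points lie on or above a line of slope $-1/2$, and the two extreme points lie on it. Now $P_n$ and $cP_{n-1}$ have no monomial in common. So for $n\ge3$ the lower of their two lines (that of $P_n$ if $c=0$) carries a side of the Newton polygon of $P_n+cP_{n-1}$. This polynomial therefore has a zero of valuation $1/2$, which cannot lie in $\qq_2$. Thus Corollary~\ref{cor:hausdorff} holds for every $r\ge2$. The argument does not decide whether the discriminant is a square: by Theorem~\ref{thm:curve}, the congruence condition in Theorem~\ref{thm:main} cannot be dropped.

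\appendix
\section{Hermite polynomials and some basic properties} \label{appendix}

The polynomials $H_k$ are orthogonal on the real line for the weight $e^{-x^2}$. Formulas \eqref{eq:closed}, \eqref{eq:rec} and \eqref{eq:der} are those of \cite[\S~5.5]{Sze}, written for $P_k(x)=H_k(x/2)$. As usual, $(-1)!!=1$.

\medskip
\noindent
\textbf{Closed form}
\begin{equation}\label{eq:closed}
	P_k(x)=\sum_{j=0}^{\lfloor k/2\rfloor}\frac{(-1)^jk!}{j!\,(k-2j)!}\,x^{k-2j}
	=\sum_{j=0}^{\lfloor k/2\rfloor}(-2)^j(2j-1)!!\binom k{2j}x^{k-2j}.
\end{equation}
In particular $P_k(-x)=(-1)^kP_k(x)$, and
\begin{equation}\label{eq:zero}
	P_{2m}(0)=(-1)^m\frac{(2m)!}{m!}=(-2)^m(2m-1)!!.
\end{equation}
Reversing the order of summation in \eqref{eq:closed} and using $(2j)!=2^jj!\,(2j-1)!!$, we obtain the quantities $S$ and $T$ of Section~\ref{sec:applications}:
\begin{equation}\label{eq:ascending}
\begin{aligned}
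	P_{2m}(2b)&=P_{2m}(0)\,S, & S&=\sum_{j=0}^m\binom mj\frac{(-2b^2)^j}{(2j-1)!!},\\
	P_{2m-1}(2b)&=-P_{2m}(0)\,bT, \qquad & T&=\sum_{j=0}^{m-1}\binom{m-1}j\frac{(-2b^2)^j}{(2j+1)!!}.
\end{aligned}
\end{equation}

\noindent
\textbf{Three-term relation}
\begin{equation}\label{eq:rec}
	P_{k+1}(x)=xP_k(x)-2kP_{k-1}(x),\qquad P_0(x)=1,\quad P_1(x)=x.
\end{equation}

\noindent
\textbf{Derivative formulas}
\begin{equation}\label{eq:der}
	P_n'(x)=nP_{n-1}(x),\qquad 2P_{n-1}'(x)=xP_{n-1}(x)-P_n(x).
\end{equation}

\end{document}
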